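# Phase separation at a finite density in one-dimensional particle systems with one conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a continuous time particle system on $\mathbb Z/N\mathbb Z$ with finitely many states per site, translation invariant rates of finite range, and a conserved number of particles. Can it be homogeneous at low density and separate into two fluctuating phases above a critical density? The question goes back to Kafri, Levine, Mukamel, Schütz and Török (2002). The candidates proposed since then rest on a conjectured criterion and on simulations. We construct two systems for which such a transition can be proved.

The first is a driven nearest neighbour system with five states. Its stationary measure is explicit and its critical density is $(9\pi-28)/(4\pi-12)$. The second is a reversible exclusion process with a single species. We also classify its ergodic invariant measures on $\mathbb Z$ at all densities but one, and show that none exists on two intervals of densities.

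## 1 Introduction

### Some notation

We write $\mathbb Z_N=\mathbb Z/N\mathbb Z$ and $C_m=\binom{2m}{m}/(m+1)$. The relation $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive constants. A measure on $E^{\mathbb Z}$ is *invariant* if the dynamics preserves it, and *ergodic* if it is shift invariant and ergodic under the shift. *Local convergence* is convergence of finite dimensional marginals. Asymptotic statements on random quantities hold in probability.

Let $p$ be a law with finite mean length on a countable set of finite words, called *units*. The *$p$-concatenation* is obtained by writing independent units one after the other along $\mathbb Z$. The unit covering the origin is size biased, and the origin is uniform in it. This measure is ergodic.

### 1.1 Models and presentation of results

Our systems have a finite set $E$ of states per site. Their rates are translation invariant, have finite range, and do not depend on $N$. One state is the vacancy and the others are particles, whose number $M$ is conserved. When the chain with $M$ particles on $\mathbb Z_N$ is irreducible, $\mu_{N,M}$ denotes its stationary law. Limits are taken as $N\to\infty$ and $M/N\to\rho$.

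**Definition 1.1.** The system is *homogeneous* at density $\rho$ if $\mu_{N,M}$ converges locally to an ergodic measure. It is *phase separated* at $\rho$ if $\mu_{N,M}$ converges locally to a non trivial mixture of ergodic measures with different densities.

Three classical models frame the problem.

* The *ABC model* [6] separates into pure domains, inside which nothing fluctuates. This is called strong separation, or type A.
* The *zero range process* with weights of order $n^{-b}$ condenses above a finite density if and only if $b>2$ [10]. Its occupation numbers are unbounded. Seen as an exclusion process, it has rates of infinite range.
* In the *AHR model* [1], simulations suggested a transition of this second kind with nearest neighbour rates. The exact solution [18] showed that there is none: the blocks of particles have exponent $b=3/2$.

**The question studied here** is whether the second behaviour can occur with finitely many states and finite range. One asks for a homogeneous phase at low density and, above a critical density, a macroscopic domain which fluctuates in its bulk. This is called phase separation of *type B* [15].

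#### 1.1.1 The results

■ A driven nearest neighbour system with five states has a transition of type B, at an explicit density (Theorem 1.2). The transition persists in a family of models (Theorem 2.1).

■ One species is enough. We construct an exclusion process with nearest neighbour jumps which is irreducible at all densities but one, and phase separated on two intervals of densities (Theorem 1.5).

■ On $\mathbb Z$, this exclusion process has no ergodic invariant measure with density in these intervals (Theorem 1.6).

The results have the following limits. The first model conserves particles but not their charges. The second conserves everything but carries no current. In both, as in the candidate of [15], some local moves have rate zero. For reversible exclusion this is unavoidable (Proposition 1.7). We do not settle the case of irreversible systems in which every conservative local move has positive rate; see [19, §4.1].

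#### 1.1.2 Applications

■ In the first model the zero range description of [14] is exact, with a positive limiting exchange rate and $b=3$ (Section 3.1).

■ Both models have long range order in the density (Section 3.2).

### 1.2 Some pointers to related papers

Kafri & al. [14] conjectured a criterion for phase separation in terms of the rate $J_n\approx J_\infty(1+b/n)$ at which a domain of size $n$ loses particles. They asked for a driven model with $J_\infty>0$ and $b>2$. A candidate was proposed in [15] and studied further in [7]. Its transition is inferred from the conjectured criterion. We know of no proof for it, and we do not give one.

Solvable transitions at a finite density are known with unbounded occupation numbers [10, 13], with quenched disorder [16], and in the presence of a single defect particle [2]. For one species, the closest work is that of Helbing, Mukamel & Schütz [11] and of Schütz & Zahra [20]. They study constrained exclusion at half filling, with a reversible weight given by an area, and find strong separation when a rate is varied. The transitions below occur as the density varies, between two phases of positive entropy.

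We borrow several ideas. The weights of the open TASEP are due to Derrida, Evans, Hakim & Pasquier [4], and products of them over blocks appear in [5, 14]. The role of the exponent $2$ comes from the necklace models reviewed by Fisher [8]. The bracket moves of our second model are those of the Motzkin chain [3], used in two commuting copies. That local reversible rates can have a non local weight was seen in [6]. Lemma 4.1 is a form of the single big jump principle [13], and Section 4.4 adapts Holley's entropy argument [12].

### 1.3 Main results

The proofs are in Sections 4 and 5.

#### 1.3.1 A driven model with five states

A site holds a vacancy $\circ$, or a particle carrying two charges, that is, an element of $\{+,-\}^2$. Each of the following moves has rate $1$.

* **(A1)** On two adjacent particles, in either coordinate, $+-$ becomes $-+$.
* **(A2)** If a particle has a vacancy on its left, a charge $-$ of this particle becomes $+$. If it has a vacancy on its right, a charge $+$ becomes $-$.
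* **(A3)** $(+,+)\,\circ$ becomes $\circ\,(-,-)$, and conversely.

A *block* is a maximal run of particles. It carries two words $w^1,w^2$ over $\{+,-\}$. By [4], there is a positive function $f$ on such words with
$$f(\varnothing)=1,\qquad f({-}w)=f(w{+})=f(w),\qquad f(v{+}{-}w)=f(v{+}w)+f(v{-}w).\tag{1}$$
It satisfies $\sum_{|w|=n}f(w)=C_{n+1}$. Moreover, $f/C_{n+1}$ is the stationary law of the open TASEP on $n$ sites with unit rates. Set
$$W=\prod_{\text{blocks}}f(w^1)f(w^2).$$

**Theorem 1.2.** *Let $\rho_c=\dfrac{9\pi-28}{4\pi-12}\approx0.4844$.*

*(i) For $N\ge3$ and $0<M<N$, the chain is irreducible and $\mu_{N,M}$ is proportional to $W$.*

*(ii) The system is homogeneous for $0<\rho\le\rho_c$. Let $\nu_c$ be its limit at $\rho_c$.*

*(iii) Let $\rho_c<\rho<1$ and $\phi=(\rho-\rho_c)/(1-\rho_c)$. The longest block has length $(\phi+o(1))N$, and all others have length $o(N)$. Locally, $\mu_{N,M}\to(1-\phi)\nu_c+\phi\,\upsilon$, where $\upsilon$ is the uniform product measure on $(\{+,-\}^2)^{\mathbb Z}$.*

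**Remark 1.3** (Key point). Each charge contributes a factor $n^{-3/2}$ to the weight of a block. By (1), a $-$ can be deleted at the left end of a word, and a $+$ at the right end, without changing its weight. A local move can therefore shorten both words at once, and the two exponents add up.

#### 1.3.2 An exclusion process with a single species

Now $E=\{0,1\}$. A configuration is described by its *gaps*, the numbers of empty sites between consecutive particles. The numerical constants below only serve to make the construction unambiguous.

**Labels.** Number the letters $\mathsf o,\mathsf a,\bar{\mathsf a},\mathsf b,\bar{\mathsf b}$ from $1$ to $5$, and the two-letter words from $1$ to $25$. Given a word $w$, take its subword over $\{\mathsf a,\bar{\mathsf a}\}$ and erase factors $\mathsf a\bar{\mathsf a}$ as long as possible. Do the same with $\mathsf b\bar{\mathsf b}$. The result $(\bar{\mathsf a}^i\mathsf a^j,\bar{\mathsf b}^k\mathsf b^l)$ is the *reduced form* of $w$, and we set $u(w)=i+j+k+l$. The reduced form of a concatenation depends only on those of its factors.

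**Tiles.** A *tile* is a run of consecutive gaps of one of two kinds.

* A *cell* is $[x]=(24+x,\ 45-x)$ with $x\in\{2,4,6,8,10\}$. Its label is the letter $x/2$.
* A *double cell* is $[x,y,z]=(24+x,\ 45-x+y,\ 24+z-y,\ 45-z)$, with $1\le x\le10$, $1\le y\le25$ and $2\le z\le10$. If $x$ and $z$ are both even, its label consists of the letters $x/2$ and $z/2$. Otherwise its label is the two-letter word number $y$.

Distinct tiles share no gap (Lemma 4.2). A *grain* is a maximal run of consecutive tiles, and its label is the concatenation of theirs. A gap which lies in no tile is *free*. A *crystal* is a configuration entirely covered by tiles. It has density $\rho_*=2/71$.

Fix $\lambda>0$. Give a finite configuration, or a ring configuration with a free gap, the weight
$$W=\prod_{\text{grains}}\lambda^{|w|}2^{-u(w)},$$
where $w$ is the label of the grain.

**Definition 1.4.** Let $\eta_i\ne\eta_{i+1}$, and let $\eta^i$ be obtained by exchanging these two values. The jump $\eta\to\eta^i$ is *legal* if it, or its reverse, satisfies one of the following conditions.

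* **(B1)** It turns a double cell into a double cell or into two cells, on the same four gaps, and preserves the reduced form of the label.
* **(B2)** It turns a cell $[x]$ into $(23+x,\ 46-x)$. This cell is either the first tile of its grain and has label $\mathsf o$, $\bar{\mathsf a}$ or $\bar{\mathsf b}$, or is the last tile and has label $\mathsf o$, $\mathsf a$ or $\mathsf b$.
* **(B3)** Every grain present in only one of $\eta,\eta^i$ has at most two tiles.

A legal jump has rate $c_i(\eta)=\min(1,q_i(\eta))$, where $q_i(\eta)=W(\eta^i)/W(\eta)$. Other jumps have rate $0$.

By Lemma 4.2 these rates have range at most $600$, so they also define a process on $\mathbb Z$. Let $\nu_{\rm cr}$ be the concatenation of independent tiles in which each of the $5$ cells has probability $1/50$, and each of the $2250$ double cells has probability $1/2500$.

**Theorem 1.5.** *For every large enough $\lambda$, there are $0<\rho_-<\rho_*<\rho_+<1$ with the following properties.*

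*(i) If $N\ge1300$, $0<M<N$ and $M/N\neq\rho_*$, the chain is irreducible and reversible, and $\mu_{N,M}$ is proportional to $W$.*

*(ii) The system is homogeneous for $\rho\in(0,\rho_-]\cup[\rho_+,1)$. Let $\nu^\rho$ be its limit.*

*(iii) Let $\rho$ lie strictly between $\rho_\pm$ and $\rho_*$, and let $\phi=(\rho-\rho_\pm)/(\rho_*-\rho_\pm)$. The longest grain covers $(\phi+o(1))N$ sites, and each other grain covers $o(N)$ sites. Locally, $\mu_{N,M}\to(1-\phi)\nu^{\rho_\pm}+\phi\,\nu_{\rm cr}$.*

**Theorem 1.6.** *For the same $\lambda$, the process on $\mathbb Z$ has an ergodic invariant measure of density $\rho$ if and only if*
$$\rho\in[0,\rho_-]\cup\{\rho_*\}\cup[\rho_+,1].$$
*For $\rho\notin\{0,\rho_*,1\}$ in this set, the only such measure is $\nu^\rho$. Those of density $\rho_*$ are carried by crystals.*

The next statement, a variant of classical results relating reversibility and Gibbs measures [9], shows that some rates had to vanish.

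**Proposition 1.7.** *Consider an exclusion process with translation invariant rates of finite range, in which all nearest neighbour jumps to empty sites have positive rate. If it is reversible on all large rings, then $\mu_{N,M}$ is the canonical Gibbs measure of a fixed interaction of finite range.*

## 2 Extension to more charges and other rates

Let the particles carry $d\ge1$ charges, and fix $\alpha,\beta\in(1/2,1]$. Keep (A1). In (A2), let $-$ become $+$ at rate $\alpha$, and $+$ become $-$ at rate $\beta$. In (A3), let $(+,\dots,+)\circ$ become $\circ(-,\dots,-)$ at rate $\beta^d$, with reverse rate $\alpha^d$.

**Theorem 2.1.** *If $d=1$, the system is homogeneous at every density in $(0,1)$. If $d\ge2$, Theorem 1.2 holds for some $\rho_c\in(0,1)$, with $W$ built from the open TASEP weights for the rates $\alpha,\beta$, and with $\upsilon$ uniform on $(\{+,-\}^d)^{\mathbb Z}$.*

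## 3 Applications

### 3.1 An exact instance of the zero range criterion

In the five-state model, condition on the positions of the vacancies and consider a block of length $n$. By (1), each charge has mean current
$$\frac{C_n}{C_{n+1}}=\frac{n+2}{4n+2}$$
across every bond of the block. This tends to $1/4$, so the condensate carries currents. Again by (1), the block loses particles at each of its ends at mean rate
$$J_n=\Big(\frac{C_n}{C_{n+1}}\Big)^2=\frac1{16}\Big(1+\frac3n+O(n^{-2})\Big).$$
Its total weight is $C_{n+1}^2=1/(J_1\cdots J_n)$. These are the zero range weights postulated in [14], with $J_\infty=1/16$ and $b=3$.

### 3.2 Long range order

Let $V_{N,r}$ be the variance under $\mu_{N,M}$ of the particle density in $r$ consecutive sites. The ergodic theorem, applied to the two components of the limit, gives the following.

**Corollary 3.1.** *In the separated regimes, $\lim_r\lim_NV_{N,r}$ equals $(\rho-\rho_c)(1-\rho)$ in the first model and $(\rho-\rho_\pm)(\rho_*-\rho)$ in the second. In the homogeneous regimes it is $0$.*

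## 4 Proofs

### 4.1 Units on a ring

Let $\omega_1,\omega_2,\dots$ be independent units with law $p$. A unit has a length $L\geq1$, with $\mathbb EL<\infty$, and an integer statistic $Y$. Assume that $|Y|$ has an exponential moment and that $\mathbb EY\ne0$. Let $y_N$ be integers with $y_N/N\to\kappa\,\mathbb EY$, where $0<\kappa\le1/\mathbb EL$. Set $\phi=1-\kappa\,\mathbb EL$ and
$$\mathcal E_k=\Big\{\sum_{j\le k}L_j=N,\ \sum_{j\le k}Y_j=y_N\Big\},\qquad Z_N=\sum_{k=1}^N\frac{\mathbb P(\mathcal E_k)}k .$$
Choose $(k,\omega_1,\dots,\omega_k)$ with probability $\mathbf 1_{\mathcal E_k}\prod_j p(\omega_j)/(kZ_N)$, and write these units on $\mathbb Z_N$ starting from a uniform site. Call the resulting law $Q_N$. It gives each admissible cyclic arrangement the probability $\prod_jp(\omega_j)/(NZ_N)$. For a finite sequence $v$ of units, $p(v)$ denotes the product of their probabilities.

**Lemma 4.1.** *(a) If $Z_N\ge e^{-o(N)}$, then under $Q_N$ each finite sequence $v$ of units occurs $(\kappa p(v)+o(1))N$ times. If moreover $\phi=0$, then $Q_N$ converges locally to the $p$-concatenation.*

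*(b) Let $\phi>0$. Suppose that $L=\ell X+R$ for a fixed integer $\ell\ge1$ and integer variables $X\ge1$, $R\ge0$ such that:*

* *$X$ is independent of $(R,Y)$, and $\mathbb P(X=n)\asymp n^{-b}$ for some $b\ge3$;*
* *$R$ has an exponential moment, and the support of $Y$ generates $\mathbb Z$;*
* *$\sum_{j\le k}Y_j=y_N$ implies $\sum_{j\le k}R_j\equiv N \pmod \ell$.*

*Then one unit has $\ell X=(\phi+o(1))N$ and $R=o(N)$, and all others have length $o(N)$. Seen from a uniform site outside this unit, the configuration converges locally to the $p$-concatenation.*

*Proof.* (a) If $k\le N$ and $|k-\kappa N|>\delta N$, Cramér's bound makes $\mathbb P(\sum_{j\le k} Y_j=y_N)$ exponentially small in $N$. For the other $k$, the bounded differences inequality puts the number of occurrences of $v$ within $\delta N$ of $kp(v)$, up to an exponentially small probability. Dividing by $Z_N$ proves the first claim.

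So the origin has a prescribed position in an occurrence of $v$ with limiting probability $(1-\phi)p(v)/\mathbb EL$. This is $1-\phi$ times the corresponding probability under the $p$-concatenation, and the second claim follows.

(b) Fix $0<\delta<\phi/2$. Let $\mathcal Y_k=\{\sum_{j\le k}Y_j=y_N\}$, and let $\mathcal T_k$ be the event
$$\Big|\sum_{j<k}L_j+R_k-(1-\phi)N\Big|\le\delta N,\qquad \max_{j<k}L_j\le\delta N.$$
The variable $X_k$ is independent of these two events.

Let $V=\sum_k\mathbf 1_{\mathcal Y_k}$. The renewal theorem for integer random walks with non zero mean [21, §24] gives $\mathbb EV\to1/|\mathbb EY|$. By transience, $V$ is dominated by a fixed geometric variable. By the strong law of large numbers, with probability tending to one, $\mathcal T_k$ holds for every $k$ such that $\mathcal Y_k$ holds. Hence
$$\sum_k\mathbb P(\mathcal Y_k\cap\mathcal T_k)\to\frac1{|\mathbb EY|},\qquad \sum_k\mathbb P(\mathcal Y_k\setminus\mathcal T_k)\to0.\tag{2}$$
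For any event $\mathcal B$ symmetric in $\omega_1,\dots,\omega_k$,
$$\mathbb P\big(\mathcal B,\ X_k>\max_{j<k}X_j\big)\le\frac{\mathbb P(\mathcal B)}k\le\mathbb P\big(\mathcal B,\ X_k\ge\max_{j<k}X_j\big).\tag{3}$$
On $\mathcal Y_k\cap\mathcal T_k$, exactly one value of $X_k$ realises $\mathcal E_k$. This value is at most $N$ and exceeds the other $X_j$. By (2) and (3), $Z_N\ge cN^{-b}$ for some $c>0$. In particular (a) applies.

We now show that the sequences with $\ell\max X_j<(\phi-\delta)N$ contribute $o(N^{-b})$ to $Z_N$. Fix $\varepsilon>0$. If $\mathcal E_k$ holds and $\varepsilon N<\ell X_k<(\phi-\delta)N$, then $\mathcal T_k$ fails, and $X_k$ takes a prescribed value of probability $O(N^{-b})$. By (2) and (3), the sequences whose maximum lies in this range contribute $o(N^{-b})$.

Suppose next that all $\ell X_j\le\varepsilon N$. Up to exponentially small terms, we may assume that $k\,\mathbb EL\le(1-3\phi/4)N$ and $\sum R_j\le k\,\mathbb ER+\phi N/4$. With $U_j=\min(\ell X_j,\varepsilon N)$, the event $\mathcal E_k$ then forces $\sum(U_j-\mathbb EU_j)\ge\phi N/2$. Since $\sum\mathbb EU_j^2=O(N\log N)$, Bennett's inequality bounds the probability of this by
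$$\big(C_\varepsilon N^{-1}\log N\big)^{\phi/(2\varepsilon)}.$$
For small $\varepsilon$ this is $o(N^{-b-1})$, which suffices after summing over $k$.

Thus $\ell\max X_j\ge(\phi-\delta)N$ with probability tending to one. By (a), the units of length at most some constant $K(\delta)$ cover at least $(1-\phi-\delta)N$ sites. Letting $\delta\to0$ and using (a) once more gives all the claims. ∎

### 4.2 Proof of Theorems 1.2 and 2.1

**Stationarity.** The moves (A1) and (A2) leave the vacancies fixed. They run an independent open TASEP in each coordinate of each block, so they preserve $W$. By (1), the move (A3) does not change $W$, so it is reversible for $W$.

The open TASEP is irreducible. Hence the charges can be set at will, and any particle next to a vacancy can be brought to jump into it. The chain is therefore irreducible, which proves (i).

**Units.** A unit is a vacancy followed by the possibly empty block on its right. The units of length $m$ have total weight $C_m^2\sim16^m/(\pi m^3)$. For $0<\zeta\le1/16$, let $p_\zeta$ be the law proportional to $W\zeta^L$. Take $Y=1$ and $y_N=N-M$, so that $\kappa=1-\rho$. Then $\mu_{N,M}=Q_N$ for each $\zeta$.

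The mean of $L$ increases continuously with $\zeta$ and tends to $1$ as $\zeta\to0$. By Section 5.1, its value at $\zeta=1/16$ is
$$\frac{4-12/\pi}{16/\pi-5}=\frac1{1-\rho_c}.$$

**The case $\rho\le\rho_c$.** Choose $\zeta$ with $\mathbb EL=1/(1-\rho)$, so that $\phi=0$. With probability tending to one, the first $\lfloor(1-\varepsilon)\kappa N\rfloor$ units use a fraction $1-\varepsilon+o(1)$ of the particles and of the vacancies. Complete them by putting all the remaining particles in one block. This completion has probability at least $e^{-C\varepsilon N}$. So $Z_N\ge e^{-o(N)}$, and Lemma 4.1(a) gives (ii).

**The case $\rho>\rho_c$.** Take $\zeta=1/16$ and apply Lemma 4.1(b) with $X=L$, $\ell=1$, $R=0$ and $b=3$. Given its length, the long block carries two independent stationary open TASEPs. Liggett [17] proved that, for entrance and exit rates in $[1/2,1]$, this law converges to the Bernoulli$(1/2)$ product measure when seen from a site whose distances to both ends diverge. This proves (iii).

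**Theorem 2.1.** The weights of [4] now satisfy $f({-}w)=f(w)/\alpha$ and $f(w{+})=f(w)/\beta$. The modified move (A3) is therefore reversible for $W$. For $\alpha,\beta>1/2$, it is shown in [4] that $\sum_{|w|=n}f(w)\sim c\,4^nn^{-3/2}$ with $c>0$. If $d\ge2$, the proof above applies with $\zeta\le4^{-d}$ and $b=3d/2$. If $d=1$, then $\mathbb EL\to\infty$ as $\zeta\uparrow1/4$, so every density falls in the first case. ∎

### 4.3 Proof of Theorem 1.5

**Lemma 4.2.** *Distinct tiles share no gap. The legality of a jump across $\{i,i+1\}$, and the value of $q_i$ for a legal jump, depend only on the sites within distance $600$ of $i$.*

*Proof.* Call *doublet* a gap in $[1,34]$ followed by a gap in $[35,69]$. Distinct doublets share no gap. A cell is a doublet with sum $69$. A double cell is a doublet with sum above $69$, followed by one with sum below $69$. Two tiles with a common gap thus have a common doublet, in the same position, and so they coincide.

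It follows that a jump (B1) affects no other tile, and has $q_i=1$. A jump (B2) produces a doublet with sum $69$ which is not a cell, so it only removes one tile. We have $u(\bar{\mathsf a}w)=u(w\mathsf a)=u(w)+1$, likewise for $\mathsf b$, and the letter $\mathsf o$ does not affect $u$. So $q_i$ is $1/\lambda$ or $2/\lambda$, according to the letter removed.

In general, a tile spans at most $143$ sites, so the tiles which appear or disappear lie within distance $143$ of $i$. A grain present in only one of the two configurations contains or touches such a tile. To check (B3) and compute $q_i$, it is enough to read three more tiles on each side. ∎

For a word $v$ of gaps, let $n(v)$ be its number of gaps and $m(v)$ their sum. No tile contains a zero gap.

**Lemma 4.3.** *(a) The gaps of a finite grain can all be made free by legal jumps inside it, without affecting any other tile.*

*(b) If $v$ and $v'$ have the same $(n,m)$, the word $0v0$ can be turned into $0v'0$ by jumps which are legal whatever lies outside.*

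*(c) Theorem 1.5(i) holds.*

*Proof.* (a) A jump of one of the three inner particles of $[x,y,z]$ changes one coordinate by one. For $x,z$ even, the label is constant along the column above $(x,z)$, whose foot $y=0$ consists of two cells. At a level $y\ge1$, the points with $x$ or $z$ odd form a connected set with constant label, adjacent to all these columns.

Using (B1), we can therefore split any double cell into two cells. We can also replace the letters of two adjacent cells by any two letters with the same reduced form. So $\mathsf o$ commutes with every letter, the letters $\mathsf a,\bar{\mathsf a}$ commute with $\mathsf b,\bar{\mathsf b}$, and $\mathsf a\bar{\mathsf a}$ and $\mathsf b\bar{\mathsf b}$ can be replaced by $\mathsf o\mathsf o$. Bring the label to the form $\mathsf o^h\bar{\mathsf a}^i\bar{\mathsf b}^k\mathsf a^j\mathsf b^l$. Then (B2) removes the first $h+i+k$ cells from the left, and the others from the right.

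(b) By (a), we may assume that $v$ contains no tile. For $j=1,\dots,n-1$ in turn, move the particle between gaps $j$ and $j+1$ to the left until gap $j$ vanishes. During this step the earlier gaps are zero and the later ones are untouched. Every tile then contains gap $j$ or gap $j+1$. So there are at most two tiles, and (B3) holds. We reach $(0,\dots,0,m)$. The same is true of $v'$, and legality is symmetric.

(c) Since $M/N\ne\rho_*$, every configuration has a free gap. The procedure of (a) and (b) gathers all the particles into one cluster. Moving its first particle around the ring is legal by (B3), and shifts the cluster by one site. This proves irreducibility. The rates satisfy detailed balance for $W$ by construction. ∎

**Lemma 4.4.** *The grains with $k$ letters have total weight $(50\lambda)^kD_k$, where $D_k\asymp k^{-3}$ does not depend on $\lambda$.*

*Proof.* Each two-letter word labels $25+65=90$ double cells. The number $\theta_k$ of grains with a given label of length $k$ thus satisfies $\theta_k=\theta_{k-1}+90\,\theta_{k-2}$, with $\theta_0=\theta_1=1$. Hence
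$$\theta_k=\frac{10^{k+1}-(-9)^{k+1}}{19}\asymp10^k .$$
We have $D_k=10^{-k}\theta_k\,\mathbb E\,2^{-u(w)}$, where $w$ is a uniform word of length $k$.

Consider the words of length $r$ over $\{\mathsf a,\bar{\mathsf a}\}$ which reduce to a given $\bar{\mathsf a}^i\mathsf a^{h-i}$. Replacing their unmatched letters $\bar{\mathsf a}$ by $\mathsf a$ puts them in bijection with the non negative simple paths of length $r$ from $0$ to $h$. By the ballot formula, the mean of $2^{-u}$ over $\{\mathsf a,\bar{\mathsf a}\}^r$ is
$$e_r=2^{-r}\sum_{h\le r,\ h\equiv r\ (2)}2^{-h}\frac{(h+1)^2}{r+1}\binom{r+1}{(r-h)/2}\asymp(r+1)^{-3/2}.$$
The upper bound uses the central binomial coefficient, and the lower bound uses the term with $h\le1$. Finally $\mathbb E\,2^{-u(w)}=\mathbb E[e_{r_1}e_{r_2}]$, where $r_1$ and $r_2$ are both binomial$(k,2/5)$. They exceed $k/5$ outside an event of exponentially small probability, which gives the result. ∎

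From now on, a *unit* is a grain followed by a non empty word of gaps containing no tile. Since tiles do not overlap, concatenating units creates no new tile. Give a unit the weight $Ws^nt^m$. The total weight of units is $F=DG$, with
$$D(s,t)=\sum_{k\ge1}D_k\,(50\lambda s^2t^{69})^k,\qquad G(s,t)=\sum_{v\ne\varnothing\text{ without tile}}s^{n(v)}t^{m(v)}.$$
The first series converges if and only if $s\le s_*(t):=(50\lambda t^{69})^{-1/2}$. The second diverges if $s\ge1$ or $t\ge1$.

**Lemma 4.5.** *For large $\lambda$, there are $0<t_1<t_2<1$ such that $F(s,t)=1$ has a solution $s$ if and only if $t\in T=(0,t_1]\cup[t_2,1)$. This solution $s(t)$ is unique, and equals $s_*(t)$ at $t_1$ and $t_2$.*

*Under the law $p_t=Ws(t)^nt^m$, the length of a unit has finite mean, and that of its free part has an exponential moment. The ratio $\gamma(t)=\mathbb E_tm/\mathbb E_tn$ is continuous and strictly increasing on $T$. It has limits $0$ and $\infty$ at $0$ and $1$, and $\gamma(t_1)<69/2<\gamma(t_2)$.*

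*Proof.* Let $G_n$ be the part of $G$ coming from words with $n$ gaps. It is continuous for $t<1$, and $G_{n+n'}\le G_nG_{n'}$. So $G<\infty$ if and only if some $G_n<1$, which is an open condition. Together with Fatou's lemma, this shows that $G$ is continuous with values in $(0,\infty]$. Openness also gives the exponential moment. The mean is then finite because $\sum kD_k<\infty$.

The function
$$\Gamma(t)=F(s_*(t),t)=\Big(\sum_kD_k\Big)G(s_*(t),t)$$
is convex in $\log t$. It tends to $\infty$ at $0$ and at $1$, since $G\ge s/(1-t)$. As $G(s,1/2)\le\sum_{n\ge1}(2s)^n$, we have $\Gamma(1/2)<1$ for large $\lambda$. So $\{\Gamma<1\}$ is an interval $(t_1,t_2)$, with $\Gamma=1$ at its ends. The claims on $s(t)$ follow because $F$ increases strictly in $s$. The function $s(t)$ is continuous, by uniqueness and the continuity of $F$ on $\{s\le s_*\}$. Since $\sum kD_k<\infty$, so is $\gamma$.

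For $t<t'$ in $T$, the positivity of the two relative entropies between $p_t$ and $p_{t'}$ reads
$$\gamma(t)<\frac{\log(s(t)/s(t'))}{\log(t'/t)}<\gamma(t').$$
At $(t_1,t_2)$ the middle term is $69/2$. Fixing $t'$ and using $s(t)<1$ shows that $\gamma(t)\to0$ as $t\to0$. Finally, $1=F\ge50\lambda D_1s^3t^{69}/(1-t)$. So $s(t')\to0$ as $t'\to1$, and $\gamma(t')\to\infty$. ∎

Let $\nu_t$ be the $p_t$-concatenation. Its density is $\rho(t)=1/(1+\gamma(t))$. Set $\rho_-=\rho(t_2)$, $\rho_+=\rho(t_1)$ and $\nu^{\rho(t)}=\nu_t$. By Lemma 4.5, the map $t\mapsto\rho(t)$ is a bijection from $T$ onto $(0,\rho_-]\cup[\rho_+,1)$, and $\rho_-<\rho_*<\rho_+$.

**End of the proof.** We apply Lemma 4.1 to $p_t$, with
$$L=n+m,\qquad Y=2L-71n,\qquad y_N=2N-71M.$$
Then $\mathbb EY=71(\rho_*-\rho(t))\,\mathbb EL\ne0$, and $1-\phi=(\rho_*-\rho)/(\rho_*-\rho(t))$.

Conditioned on the presence of a tile, $\mu_{N,M}$ is $Q_N$. After multiplication by $s^Mt^{N-M}$, the configurations with a tile have total weight $NZ_N$. The others have total weight at most $NG_M$, which is exponentially small. They are negligible as soon as $Z_N\ge e^{-o(N)}$.

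For (ii), choose $t$ with $\rho(t)=\rho$, so that $\phi=0$. The bound $Z_N\ge e^{-o(N)}$ follows as in Section 4.2. The completion is now a single unit made of a cell, zero gaps and one last gap.

For (iii), take $t=t_2$ if $\rho<\rho_*$, and $t=t_1$ otherwise. Write $L=71X+R$, where $X$ is the number of letters of the grain and $R$ is the length of the free part. Grains contribute $0$ to $Y$, so $X$ is independent of $(R,Y)$. Its law is proportional to $D_k\asymp k^{-3}$. The support of $Y$ contains $-69$ and $-67$. Modulo $71$, we have $Y\equiv2R$ and $y_N\equiv2N$. So Lemma 4.1(b) applies.

It remains to describe the long grain. Given that it has $k$ letters, the probability of any sequence of tiles is at most $1/D_k=O(k^3)$ times its probability for the independent tiles defining $\nu_{\rm cr}$. Pattern frequencies of independent tiles concentrate exponentially. The grain, seen from a uniform site, therefore converges locally to $\nu_{\rm cr}$. ∎

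### 4.4 Proof of Theorem 1.6

**Existence.** Under $\nu_t$, a given sequence $v$ of units starts at a given site with probability $W(v)s^{n(v)}t^{m(v)}/\mathbb EL$. Fix $i$. Cut the configuration at the last start of a grain before $i-800$, and at the first one after $i+800$. A jump across $\{i,i+1\}$ does not move these cuts. It turns the sequence of units between them into another one with the same $(n,m)$. Hence $\nu_t$ satisfies detailed balance.

In a crystal only (B1) is legal, and it has rate $1$. A double cell has the same probability as two cells, so $\nu_{\rm cr}$ also satisfies detailed balance. The empty and full configurations are fixed.

Conversely, let $\nu$ be ergodic and invariant, with density in $(0,1)$. Suppose that it is not carried by crystals. We show that $\nu=\nu_t$ for some $t\in T$.

**Step 1: detailed balance.** Let $\nu_K$ be the marginal of $\nu$ on $[1,K]$. For $v\in\{0,1\}^K$, let $W(v)$ be the weight of $v$ surrounded by empty sites. For $0\le i\le K$, put
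$$I_i(v)=\int c_i(\eta)\,\mathbf 1_{\{\eta_{[1,K]}=v\}}\,d\nu\ \le\ \nu_K(v).$$
Let $v^i$ be the result of the jump. For $i\in\{0,K\}$, it is $v$ with an end site flipped. Invariance gives
$$\sum_{i,v}I_i(v)\,[g(v)-g(v^i)]=0\quad\text{for all }g.\tag{4}$$
Taking indicators for $g$ shows that $I_i(v)>0$ implies $\nu_K(v^i)>0$. We may thus take $g=\log(\nu_K/W)$ on the support of $\nu_K$.

Suppose that $[i-600,i+600]\subset[1,K]$. Since the rates satisfy detailed balance for $W$, the index $i$ contributes to (4) the amount
$$\sum_vI_i(v)\log\frac{I_i(v)}{I_i(v^i)}\ \ge0.$$
For $r\ge600$, let $\sigma_r$ be this expression computed on the window $[i-r,i+r]$. It does not depend on $i$. By the log-sum inequality, the contribution of $i$ is at least $\sigma_r$ whenever this window lies in $[1,K]$.

There is a bounded number of other indices. A jump at one of them changes only tiles near an end of $[1,K]$. A grain reaching further inside has its label changed only in a bounded prefix or suffix. Adding a letter at an end changes $u$ by at most one, so $\log W$ changes by at most a constant $C$. Moreover,
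$$\sum_vI_i(v)\log\frac{\nu_K(v^i)}{\nu_K(v)}\le\sum_v\nu_K(v^i)=1.$$
Such an index contributes at least $-C-1$. By (4), $(K-2r)\sigma_r$ is bounded in $K$, so $\sigma_r=0$. Therefore
$$\nu[v^i]=q_i(v)\,\nu[v]\tag{5}$$
for every legal jump and every cylinder $[v]$ specifying at least the sites of $[i-600,i+600]$. In particular, legal jumps preserve the support of $\nu$.

**Step 2: rearrangements.** By ergodicity, free gaps occur infinitely often in both directions. Take such a configuration in the support, and make ten consecutive gaps free by Lemma 4.3(a). Move the particle between the fifth and the sixth until the fifth vanishes. At most two new tiles are present at any time, and they avoid the first and tenth gaps. So these jumps are legal by (B3). Zero gaps thus have positive probability, and they occur infinitely often in both directions.

For a gap word $v$, write $\nu(v)$ for the probability that $v$ starts from a particle at the origin. By (5) and Lemma 4.3(b),
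$$\nu(0v0)/W(v)\ \text{ depends only on }(n(v),m(v)).\tag{6}$$
Some word $0v0$ with $n(v)\ge3$ and $m(v)\ge69$ has positive probability. By (6), cells have positive probability too. Hence $\nu$-almost every configuration is a bi-infinite sequence of units.

**Step 3: identification.** For a sequence $v$ of units, let $A_v$ be the event that a grain starts at the origin and that the units from there on begin with $v$. Let $v'$ be another sequence with the same $(n,m)$. Substituting $v'$ for $v$ maps $A_v$ bijectively onto $A_{v'}$, because tiles do not overlap.

Split $A_v$ according to the gaps between $v$ and the nearest zero gap outside $v$ on each side. Applying (6) to each piece gives $\nu(A_v)/W(v)=\nu(A_{v'})/W(v')$.

Now condition $\nu$ on a grain starting at the origin. The sequence of units is stationary and ergodic, and it begins with $v$ with a probability of the form $W(v)\psi(n(v),m(v))$. It is thus exchangeable. By de Finetti's theorem and ergodicity, it is i.i.d.

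So $\psi$ is multiplicative on $S=\{(n,m):n\ge3,\ m\ge69\}$, each point of which is realised by a unit. Pick $e\in S$ with $\psi(e)>0$. For any $e'\in S$, we have $je-e'\in S$ for large $j$, and therefore $\psi(e')>0$. The additive function $\log\psi$ extends to $S-S=\mathbb Z^2$. Hence $\psi=s^nt^m$ for some $s,t>0$. Normalisation gives $F(s,t)=1$, so $t\in T$ and $\nu=\nu_t$ by Lemma 4.5. ∎

## 5 Annexe

### 5.1 Two Catalan sums

Let $a_m=16^{-m}\binom{2m}m^2$. Then $a_{m+1}/a_m=(2m+1)^2/(2m+2)^2$ and $ma_m\to1/\pi$. Induction on $n$ gives
$$\sum_{m=0}^{n-1}\frac{a_m}{m+1}=4na_n,\qquad \sum_{m=0}^{n-1}\frac{a_m}{(m+1)^2}=(16n+4)a_n-4.$$
Letting $n\to\infty$, we obtain
$$\sum_{m\ge1}\frac{C_m^2}{16^m}=\frac{16}\pi-5,\qquad \sum_{m\ge1}\frac{m\,C_m^2}{16^m}=4-\frac{12}\pi .$$

### 5.2 Proof of Proposition 1.7

Let $r$ be the range, and identify finite configurations on $\mathbb Z$ with finite sets. Any finite path of jumps can be placed on a large ring, where $\mu_{N,M}$ is reversible and rotation invariant. So there is a translation invariant function $H$ on finite sets such that
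$$H(\eta^i)-H(\eta)=\log\frac{c_i(\eta^i)}{c_i(\eta)}\qquad\text{whenever }\eta_i\ne\eta_{i+1}.$$
It is determined up to one constant for each particle number. The jump of an isolated particle does not change $H$. We may therefore normalise $H$ to vanish when all particles are far apart. Adding a sufficiently distant particle to a given configuration then leaves $H$ unchanged.

Let $i\notin\eta$. Add a distant particle on the left, and reach $\eta\cup\{i\}$ by exchanges inside $(-\infty,i]$. This shows that $H(\eta\cup\{i\})-H(\eta)$ does not depend on the sites beyond $i+r$. By symmetry, it does not depend on those before $i-r$. Hence
$$\Phi_A=\sum_{B\subset A}(-1)^{|A\setminus B|}H(B)$$
vanishes when $A$ has diameter larger than $r$. On large rings, the weight $\exp(-\sum_{A\subset\eta}\Phi_A)$ satisfies detailed balance for the nearest neighbour jumps, so it is proportional to $\mu_{N,M}$. ∎

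## References

1. P. F. Arndt, T. Heinzel, V. Rittenberg. Spontaneous breaking of translational invariance in one-dimensional stationary states on a ring. *J. Phys. A* 31 (1998), L45.
2. U. Basu. Phase separation transition in a nonconserved two species model. arXiv:1610.08898.
3. S. Bravyi, L. Caha, R. Movassagh, D. Nagaj, P. W. Shor. Criticality without frustration for quantum spin-1 chains. *Phys. Rev. Lett.* 109 (2012), 207202.
4. B. Derrida, M. R. Evans, V. Hakim, V. Pasquier. Exact solution of a 1D asymmetric exclusion model using a matrix formulation. *J. Phys. A* 26 (1993), 1493.
5. B. Derrida, S. A. Janowsky, J. L. Lebowitz, E. R. Speer. Exact solution of the totally asymmetric simple exclusion process: shock profiles. *J. Stat. Phys.* 73 (1993), 813.
6. M. R. Evans, Y. Kafri, H. M. Koduvely, D. Mukamel. Phase separation and coarsening in one-dimensional driven diffusive systems: local dynamics leading to long-range Hamiltonians. *Phys. Rev. E* 58 (1998), 2764.
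7. M. R. Evans, E. Levine, P. K. Mohanty, D. Mukamel. Modelling one-dimensional driven diffusive systems by the zero-range process. arXiv:cond-mat/0405049.
8. M. E. Fisher. Walks, walls, wetting, and melting. *J. Stat. Phys.* 34 (1984), 667.
9. H.-O. Georgii. *Canonical Gibbs Measures*. Lecture Notes in Math. 760, Springer, 1979.
10. S. Grosskinsky, G. M. Schütz, H. Spohn. Condensation in the zero range process: stationary and dynamical properties. *J. Stat. Phys.* 113 (2003), 389.
11. D. Helbing, D. Mukamel, G. M. Schütz. Global phase diagram of a one-dimensional driven lattice gas. *Phys. Rev. Lett.* 82 (1999), 10.
12. R. Holley. Free energy in a Markovian model of a lattice spin system. *Comm. Math. Phys.* 23 (1971), 87.
13. S. Janson. Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation. *Probab. Surveys* 9 (2012), 103.
14. Y. Kafri, E. Levine, D. Mukamel, G. M. Schütz, J. Török. Criterion for phase separation in one-dimensional driven systems. *Phys. Rev. Lett.* 89 (2002), 035702.
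15. Y. Kafri, E. Levine, D. Mukamel, G. M. Schütz, R. D. Willmann. Novel phase-separation transition in one-dimensional driven models. arXiv:cond-mat/0211269.
16. J. Krug. Phase separation in disordered exclusion models. arXiv:cond-mat/9912411.
17. T. M. Liggett. Ergodic theorems for the asymmetric simple exclusion process. *Trans. Amer. Math. Soc.* 213 (1975), 237.
18. N. Rajewsky, T. Sasamoto, E. R. Speer. Spatial particle condensation for an exclusion process on a ring. *Physica A* 279 (2000), 123.
19. G. M. Schütz. Critical phenomena and universal dynamics in one-dimensional driven diffusive systems with two species of particles. arXiv:cond-mat/0308450.
20. G. M. Schütz, A. Zahra. Mixed order phase transition in a locally constrained exclusion process. 2025.
21. F. Spitzer. *Principles of Random Walk*. 2nd edition, Springer, 1976.
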